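\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\let\div\relax\DeclareMathOperator{\div}{div}

\begin{document}
\title[Critical points of the Landau-de Gennes energy]{Convergence of critical points of the Landau-de Gennes energy with unequal elastic constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Hong asked whether solutions of the Landau-de Gennes system with bounded energy converge weakly to a solution of the Oseen-Frank system when the elastic constants $L_2,L_3,L_4$ are not zero. We first prove a small energy estimate in dimension three which uses neither minimality nor a monotonicity formula. It gives a positive answer for uniformly bounded continuous solutions, with smooth convergence outside a closed rectifiable set of finite length. Next, we show that continuity is automatic when $L_4(L_2+L_3)=0$. Finally, we show that for some other elastic constants the answer is negative for general bounded weak solutions.
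\end{abstract}
\maketitle

\section{Introduction}

The Landau-de Gennes theory describes a nematic liquid crystal by a map from a domain $\Omega\subset\R^3$ into the space $S_0$ of symmetric traceless $3\times3$ matrices, with the inner product $\<A,B\>=\tr(AB)$. For $a,b,c>0$, the bulk density
\[
f(Q)=-\frac a2\tr Q^2-\frac b3\tr Q^3+\frac c4(\tr Q^2)^2+\text{const},\qquad \min f=0,
\]
vanishes exactly on the manifold of uniaxial tensors
\[
S_*=\{s_+(u\otimes u-\tfrac13I):u\in S^2\},\qquad s_+=\frac{b+\sqrt{b^2+24ac}}{4c},
\]
and its Hessian is positive definite in the directions normal to $S_*$ (see \cite{NZ}).

The classical elastic density has four constants $L_1,\dots,L_4$, and it is not coercive if $L_4\ne0$ \cite{BM}. For $L_4\ge0$, Feng and Hong \cite{FH} introduced the density
\begin{equation}\label{W}
\begin{split}
W(Q,\na Q)={}&\Big(\frac{L_1}2-\frac{s_+L_4}3\Big)|\na Q|^2+\frac{L_2}2\p_jQ_{ij}\p_kQ_{ik}\\
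&+\frac{L_3}2\p_jQ_{ik}\p_kQ_{ij}+\frac{3L_4}{2s_+}(Q^2)_{kl}\<\p_kQ,\p_lQ\>,
\end{split}
\end{equation}
which agrees with the classical one on $S_*$. Repeated indices are summed. Throughout, we assume $L_4\geq0$ and the coercivity condition
\begin{equation}\label{coer}
W(Q,p)\ge\frac\alpha2|p|^2\quad\text{for some }\alpha>0.
\end{equation}
For $L>0$ put $e=W(Q,\na Q)+f(Q)/L$ and $E_L(Q)=\int_\Omega e\,dx$. The Euler-Lagrange equation is
\begin{equation}\label{LG}
\cR(Q):=\p_kW_{p_k}(Q,\na Q)-W_Q(Q,\na Q)-\frac1LDf(Q)=0,
\end{equation}
where the derivatives of $W$ and $f$ are taken in $S_0$. A \emph{solution} means a weak solution in $W^{1,2}\cap L^\infty$. A map $Q\in W^{1,2}(\Omega;S_*)$ solves the $Q$-tensor Oseen-Frank system if
\begin{equation}\label{OF}
\int_\Omega\<W_{p_k}(Q,\na Q),\p_k\varphi\>+\<W_Q(Q,\na Q),\varphi\>\,dx=0
\end{equation}
for all compactly supported $\varphi\in W^{1,2}\cap L^\infty$ with $\varphi(x)\in T_{Q(x)}S_*$ a.e.

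The limit $L\to0$ is well understood for minimizers. For $L_2=L_3=L_4=0$, Majumdar and Zarnescu \cite{MZ} proved uniform convergence away from the singular set of the limit, and Nguyen and Zarnescu \cite{NZ} proved smooth convergence. Contreras and Lamy \cite{CL} obtained uniform convergence for general $L_2,L_3$ and $L_4=0$. They point out that their argument does not reach critical points.

For critical points of the isotropic Ginzburg-Landau functional, Chen \cite{Chen} showed that weak limits are harmonic maps. The finer theory \cite{Sch,CS,Lin} rests on the monotonicity formula, which is not available for \eqref{W}. Feng and Hong asked whether weak limits of solutions of \eqref{LG} with bounded energy solve \eqref{OF}. They proved this for uniformly bounded solutions under two assumptions: the convergence is strong in $W^{1,2}$, and $\frac1L\int f(Q_L)\,dx\to0$ \cite[Theorem 2]{FH}. Assuming also smoothness and uniform convergence, they obtained smooth convergence \cite[Theorem 3]{FH}.

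In this paper we remove all these convergence assumptions. Set
\[
\Theta(x,r)=\frac1r\int_{B_r(x)}e\,dy,\qquad \sigma_{kl}=e\,\delta_{kl}-\<\p_kQ,W_{p_l}\>.
\]
A solution is \emph{stationary} if $\p_l\sigma_{kl}=0$. A point is \emph{singular} if $Q$ is not smooth in any neighbourhood of it. We call a solution \emph{admissible} if it is stationary and $\liminf_{r\to0}\Theta(x,r)>0$ at every singular point $x$. This condition is purely qualitative. Continuous solutions are smooth, hence admissible. Our first result is a small energy estimate.

\begin{theorem}\label{T1}
For each $M$ there are constants $\varepsilon_0>0$ and $C_k$, independent of $L\in(0,\infty)$, with the following property. If $Q$ is an admissible solution in $B_r(x)$ with $|Q|\le M$ and $\Theta(x,r)\le\varepsilon_0$, then $Q$ is smooth in $B_{r/2}(x)$ and
\begin{equation}\label{est}
\sup_{B_{r/2}(x)}\big(r^2e+r^{2k}|\na^kQ|^2\big)\le C_k\Theta(x,r),\qquad k\ge1.
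\end{equation}
\end{theorem}

As a consequence, we answer the question of \cite{FH} for admissible solutions.

\begin{theorem}\label{T2}
Let $Q_L$ be admissible solutions in a bounded domain $\Omega$, with $|Q_L|\le M$ and $\sup_LE_L(Q_L)<\infty$. Then, along a subsequence $L\to0$, $Q_L$ converges weakly in $W^{1,2}$ to a solution $Q_*$ of \eqref{OF} in $\Omega$. There is a relatively closed, countably $1$-rectifiable set $\Sigma\subset\Omega$ with $\cH^1(\Sigma)<\infty$ such that $Q_L\to Q_*$ in $C^k_{\rm loc}(\Omega\setminus\Sigma)$ for every $k$, and
\begin{equation}\label{defect}
e(Q_L)\,dx\rightharpoonup W(Q_*,\na Q_*)\,dx+\theta\,\cH^1\llcorner\Sigma,\qquad\theta\ge\varepsilon_0/2.
\end{equation}
\end{theorem}

In two cases no regularity hypothesis is needed.

\begin{theorem}\label{T3}
If $L_4(L_2+L_3)=0$, then every solution of \eqref{LG} is smooth. If $L_4=0$, then moreover every weak solution in $W^{1,2}$ satisfies $|Q(x)|\le M_0$ whenever $\dist(x,\p\Omega)\ge\sqrt L$, with $M_0$ independent of $Q$ and $L$. Thus, for $L_4=0$, the conclusions of Theorem \ref{T2} hold for all weak solutions with bounded energy.
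\end{theorem}

In general, some such hypothesis is necessary.

\begin{theorem}\label{T4}
For all $a,b,c>0$ there are elastic constants satisfying \eqref{coer}, with $L_2>0$, $L_3=0$ and $L_4>0$, and a smooth map $Q_*:\overline B_1\to S_*$ which does not solve \eqref{OF}, such that the following holds. For each $L\in(0,1)$ there is a solution $Q_L$ of \eqref{LG} in $B_1$ with $Q_L=Q_*$ on $\p B_1$, and
\[
\sup_L\big(\|Q_L\|_{L^\infty}+E_L(Q_L)\big)<\infty,\qquad \frac1L\int_{B_1}f(Q_L)\,dx\to0,\qquad Q_L\rightharpoonup Q_*\ \text{ in }W^{1,2}.
\]
\end{theorem}

\begin{remark}
The proofs of Theorems \ref{T1} and \ref{T2} use only that $W$ is a quadratic form in $p$, with smooth coefficients, satisfying \eqref{coer} for $|Q|\le M$. So they also cover the truncated density of \cite{FH}. Its bounded minimizers are admissible by the partial regularity theorem of Giaquinta and Giusti \cite{GG} (see \cite[Proposition 2.1]{FH}).

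If $Q_L\to Q_*$ strongly and the bulk energy tends to zero, as for minimizers, then the set $\Sigma$ defined in Section 3 is exactly the singular set of $Q_*$. Hence the assumption of uniform convergence in \cite[Theorem 3]{FH} is not needed.
\end{remark}

\begin{remark}
For $L_4>0$ we keep the uniform bound $|Q_L|\le M$ assumed in \cite{FH}. We do not know whether stationarity alone can replace admissibility when $L_4(L_2+L_3)\ne0$. All our estimates are interior.
\end{remark}

The proof of Theorem \ref{T1} has three steps.

Step I. If the estimate fails, we choose a ball on which it fails with almost the least scaled energy. After normalization, the energy concentrates on a set of linear density at least $1/2$. Since $\sigma$ is divergence free, this set has no free ends.

Step II. By the choice of the ball, the set contains a straight segment of density exactly $1/2$.

Step III. Before the limit, almost every plane across the segment misses the singular set. At the first point of concentration above a well chosen plane, a second blow-up finds two strands where there is only enough energy for one.

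Defect measures are used here as in Lin \cite{Lin}. The stress tensor has recently replaced monotonicity in a different problem, the boundary regularity of Oseen-Frank minimizers \cite{DFWW}. Theorem \ref{T4} is proved by convex integration (cf.\ \cite{MS}), with perturbations concentrated at the capacitary scale of Cioranescu and Murat \cite{CM}. Earlier irregular solutions of systems with quadratic growth are due to Frehse \cite{Fr} and Rivi\`ere \cite{Ri}.

We prove Theorem \ref{T1} in Section 2, Theorems \ref{T2} and \ref{T3} in Section 3, and Theorem \ref{T4} in Section 4.

\section{The small energy estimate}

In this section all solutions satisfy $|Q|\le M$, and constants depend only on $W$, $f$ and $M$. The map $Q(x_0+rx)$ solves \eqref{LG} with parameter $L/r^2$, and $\Theta$ is invariant under this scaling. Since $W$ is quadratic in $p$,
\begin{equation}\label{stress}
|\sigma|\le Ce,\qquad\tr\sigma=W+3f/L\ge e.
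\end{equation}
We use three standard facts.
\begin{itemize}
\item[(F1)] There is $\omega>0$ such that a solution with oscillation at most $\omega$ in a ball is smooth in that ball \cite[Chapter VI]{Gi}.
\item[(F2)] If $\mu$ is a Radon measure and $\mu(B_s(x))\ge ts$ for all $x$ in a Borel set $A$ and all small $s$, then $\mu\ge\frac t2\cH^1\llcorner A$ \cite[Theorem 2.56]{AFP}.
\item[(F3)] A compact subset of $\R^3$ with finite $\cH^1$-measure has zero $W^{1,2}$-capacity \cite[Section 4.7]{EG}.
\end{itemize}
We write $\cL_Pv=\p_kW_{p_k}(P,\na v)$ for $P\in S_0$.

\begin{lemma}\label{smooth}
Let $Q$ be a smooth solution in $B_1$ with $e\le1$. Then, for $k\ge1$,
\[
\sup_{B_{1/2}}\big(e+|\na^kQ|^2\big)\le C_k\int_{B_1}e\,dx,\qquad\sup_{B_{1/2}}\frac{f(Q)}L\le CL\int_{B_1}e\,dx.
\]
\end{lemma}

\begin{proof}
By the Morse-Bott lemma, near each point of $S_*$ there are smooth coordinates $U=(U',U'')\in\R^2\times\R^3$ in which $f=\frac12|U''|^2$. We have $f(Q)\le L$ and $|\na Q|\le C$. So there are $L_0,r_0>0$ such that, for $L\le L_0$, $Q$ maps each ball $B_{r_0}(x)$ with $x\in B_{1/2}$ into a fixed compact part of one of finitely many such charts. There the equation reads
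\[
-\p_i\big(a_{ij}(U)\p_jU\big)+L^{-1}\Pi U=b(U,\na U),
\]
where $\Pi U=(0,U'')$, $a$ is uniformly positive definite and $b$ is quadratic in $\na U$. For $L>L_0$ we take $U=Q$ and $\Pi=0$, and add $-Df(U)/L$ to $b$.

A derivative $Y$ of $U$ of order $k\geq1$ satisfies
\[
-\p_i(a_{ij}\p_jY)+L^{-1}\Pi Y=\div F_1+F_2.
\]
Each term of $F_1$ and $F_2$ is a bounded function times a product of one or more factors $\na^j(\na U)$, with the orders $j$ adding up to at most $k-1$. As $\na U$ is bounded, the Gagliardo-Nirenberg inequality gives $\|F_1\|_{L^2}+\|F_2\|_{L^2}\le C_k\|\na U\|_{W^{k-1,2}}$ on balls of radius comparable to $r_0$. Test the equation with $\phi^2Y$, where $\phi$ is a cutoff function. The term with $L^{-1}$ is non-negative and can be dropped. Induction on $k$ and the Sobolev inequality give the bound for $\na^kQ$.

If $L\le L_0$, then \eqref{LG} now gives $|Df(Q)|^2\le CL^2\int e\,dx$ in $B_{1/2}$, and $f\le C|Df|^2$ near $S_*$. If $L>L_0$, we use $|\na\sqrt{f(Q)/L}|\le C|\na Q|$, which holds because $\sqrt f$ is locally Lipschitz. In both cases the bounds for $f(Q)/L$ follow.
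\end{proof}

Let $e^*=e$ at the regular points and $e^*=\infty$ at the singular points. This function is upper semicontinuous. For an open set $G$ define
\[
m(Q,G)=\inf\{\Theta(y,s):\overline B_s(y)\subset G,\ s^2e^*(y)\ge1\},\qquad\inf\emptyset=\infty.
\]
A \emph{normalized sequence} in $G$ consists of numbers $\delta_n\to0$ and stationary solutions $Q_n$, with arbitrary parameters $L_n$, such that:
\begin{itemize}
\item $Q_n$ is defined in an open set $G_n$, and each compact subset of $G$ lies in $G_n$ for large $n$;
\item $m(Q_n,G_n)\ge\delta_n^2$;
\item the measures $\mu_n=\delta_n^{-2}e_n\,dx$ converge weakly to a Radon measure $\mu$ in $G$.
\end{itemize}
Its \emph{concentration set} is the relatively closed set
\[
\Sigma=\{x\in G:\mu(B_s(x))\ge s\ \text{ whenever }B_s(x)\subset G\}.
\]

\begin{lemma}\label{limit}
For a normalized sequence the following hold.
\begin{itemize}
\item[(i)] If $x\notin\Sigma$, then $e_n^*\le C_x\delta_n^2$ in a fixed neighbourhood of $x$ for large $n$. If $x\in\Sigma$, then $\sup_{B_s(x)}e_n^*\to\infty$ for every small $s>0$.
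\item[(ii)] If an open set $V\Subset G$ meets $\Sigma$, then $\p V$ contains at least two points of $\Sigma$.
\item[(iii)] If $h$ is $1$-Lipschitz and each level set $\{h=t\}$, $t_1<t<t_2$, contains two points of $\Sigma$, then $\mu(\{t_1<h<t_2\})\ge t_2-t_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $x\notin\Sigma$, there is $s>0$ such that $\mu_n(B_s(y))<s$ for all $y$ near $x$ and all large $n$. Hence $e_n^*(y)<s^{-2}$, and Lemma \ref{smooth} gives the first claim. If $e_n^*$ is bounded near $x$ along a subsequence, the same lemma shows that $\mu$ has a bounded density near $x$. So $x\notin\Sigma$.

(ii) We first linearize the equation in a ball $B\Subset G$, passing to subsequences as needed. Let $L_n\to\ell\in[0,\infty]$. If $\ell=\infty$, let $P_n$ be the mean of $Q_n$ over $B$. Otherwise, let $P_n$ be a point of $S_*$ nearest to this mean. By the Poincar\'e inequality and the bound $\dist^2(Q,S_*)\le Cf(Q)$, the maps $v_n=(Q_n-P_n)/\delta_n$ are bounded in $W^{1,2}(B)$. So $P_n\to P$ and $v_n\rightharpoonup v$. By (i) and Lemma \ref{smooth}, the convergence is locally smooth in $B\setminus\Sigma$. On this set, with $g_n=f(Q_n)/(L_n\delta_n^2)$, there are three cases.

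If $0<\ell<\infty$, then $\cL_Pv=\ell^{-1}D^2f(P)v$ and $g_n\to\frac1{2\ell}\<D^2f(P)v,v\>$.

If $\ell=\infty$, then $\cL_Pv=0$, since $|Df|\le C\sqrt f$. Also $\na\sqrt{g_n}\to0$ in $L^2(B)$, so $g_n$ tends to a constant.

If $\ell=0$, then $g_n\to0$ by Lemma \ref{smooth}, and $v$ takes values in $T_PS_*$. The rotation invariance of $f$ gives
\begin{equation}\label{inv}
\<Df(Q),[\Xi,Q]\>=0\quad\text{for every skew-symmetric }\Xi.
\end{equation}
The matrices $[\Xi,P]$ fill $T_PS_*$, so $\cL_Pv\perp T_PS_*$.

In each case $v\in W^{1,2}(B)$ solves a strongly elliptic system with constant coefficients in $B\setminus\Sigma$. By (F2) and (F3), it solves the system in $B$, so it is smooth in $B$. Therefore the limits of $\delta_n^{-2}e_n$ and $\delta_n^{-2}\sigma_n$ on $B\setminus\Sigma$ extend smoothly to $B$. The second extension is divergence free, since $B\setminus\Sigma$ is dense.

Let $T$ be the restriction to $\Sigma$ of a weak limit of $\delta_n^{-2}\sigma_n\,dx$, and let $\nu=\mu\llcorner\Sigma$. The above and \eqref{stress} give
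\[
\div T=0,\qquad|T|\le C\nu,\qquad\tr T\ge\nu.
\]
Moreover $\nu(B_s(x))\ge s-O(s^3)>0$ for $x\in\Sigma$ and small $s$.

Suppose that $\Sigma\cap\p V\subset\{z\}$ for some $z\in\p V$. For small $r>0$, choose $\phi\in C_0^\infty(V)$ equal to $1$ near the compact set $\Sigma\cap\overline V\setminus B_r(z)$. Let $\psi\ge0$ be smooth, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Testing $\div T=0$ with $\phi(x)\psi(|x-z|/r)(x-z)$ gives
\[
\nu(V\setminus B_{2r}(z))\le C\nu(B_{2r}(z)\setminus\{z\}).
\]
Letting $r\to0$, we get $\nu(V)=0$. So $V$ does not meet $\Sigma$.

(iii) We may assume that $F(t)=\mu(\{t_1<h<t\})$ is finite on $(t_1,t_2)$. For small $s$, the balls of radius $s$ about two points of $\Sigma\cap\{h=t\}$ are disjoint. Hence $F(t+s)-F(t-s)\ge2s$. So the nondecreasing function $F$ satisfies $F'\ge1$ a.e.
\end{proof}

The next proposition takes the place of the monotonicity formula.

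\begin{prop}\label{gap}
There is $\varepsilon_1>0$ such that every stationary solution with $m(Q,G)>0$ satisfies $m(Q,G)\ge\varepsilon_1$.
\end{prop}

\begin{proof}
Otherwise there are stationary solutions with $0<\delta_n^2:=m(Q_n,G_n)\to0$. Choose a ball in the definition of $m$ with $\Theta\le(1+\frac1n)\delta_n^2$, and rescale it to $B_1$. A subsequence is a normalized sequence in $B_1$ with $\mu(B_1)\le1$ and $e_n^*(0)\ge1$. Thus $0\in\Sigma$.

\emph{Step 1: a segment of density $1/2$.} By Lemma \ref{limit}(ii), every sphere $\p B_t$ with $0<t<1$ contains two points of $\Sigma$. By (iii) and $\mu(B_1)\le1$,
\[
\mu(\{t_1<|x|<t_2\})=t_2-t_1\qquad(0\le t_1<t_2\le1).
\]
Take distinct points $y,z\in\Sigma\cap\p B_{1/2}$. For small $h$, the balls $B_h(y)$ and $B_h(z)$ are disjoint and each has mass at least $h$. They lie in the shell $\{||x|-\frac12|<h\}$, which has mass $2h$. So each has mass exactly $h$, and the rest of the shell has no mass.

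It follows that every $x\in\operatorname{spt}\mu$ close to $y$ satisfies $|x-y|\le\big||x|-|y|\big|$. That is, $x$ lies on the line through $0$ and $y$. By (ii), applied to the balls $B_h(y)$, all points of this line close to $y$ belong to $\Sigma$. Each short segment of the line near $y$ therefore has mass at least half its length. Since $\mu(B_h(y))=h$, we conclude that $\mu$ equals $\frac12\cH^1$ on the line near $y$.

After a translation, a dilation and a choice of axes, we have a normalized sequence in $B_3$ for which $\Sigma$ is the $x_3$-axis and $\mu=\frac12\cH^1\llcorner\Sigma$.

\emph{Step 2: a good plane.} Write $x=(x',x_3)$. The absolutely continuous functions
\[
F_n(t)=\mu_n(\{|x'|<1,\ -1<x_3<t\})-\tfrac12-\tfrac23t
\]
converge uniformly on $[-1,1]$ to $-t/6$. By (F2), the singular set of $Q_n$ has locally finite $\cH^1$-measure, so it is Lebesgue null. Since $\mu_n$ is absolutely continuous, (F2) then shows that it is $\cH^1$-null. Hence the heights $x_3\in[-1,1]$ of singular points form a null set, and so does the image of this set under $F_n$.

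Choose $\lambda_n\to0$ outside that image, and let $t_n$ be the largest root of $F_n=\lambda_n$. Then $t_n\to0$, the map $Q_n$ is smooth near the disc $\{|x'|\le1,\ x_3=t_n\}$, and
\begin{equation}\label{slab}
\mu_n(\{|x'|<1,\ t_n<x_3<t_n+s\})\le\tfrac23s\qquad(0<s\le\tfrac12).
\end{equation}

\emph{Step 3: the first concentration above the plane.} Let $s_n$ be the least $s>0$ such that $s^2e_n^*(x',t_n+s)\ge1$ for some $|x'|\le\frac12$, and let $x_n'$ be such a point. By Lemma \ref{limit}(i), $s_n$ exists for large $n$, $s_n\to0$ and $x_n'\to0$. It is positive because $Q_n$ is smooth near the disc.

By \eqref{slab}, a subsequence of $Q_n((x_n',t_n)+s_nx)$ is a normalized sequence in the half-space $\{x_3>0\}$. Its limit measure $\tilde\mu$ and its concentration set $\tilde\Sigma$ satisfy
\[
\tilde\mu(\{0<x_3<t\})\le\tfrac23t\quad(t>0),\qquad(0,0,1)\in\tilde\Sigma\subset\{x_3\ge1\}.
\]
Here the last inclusion follows from the minimality of $s_n$ and Lemma \ref{limit}(i).

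Each point of $\tilde\Sigma$ is the centre of a ball of radius $\frac12$ with mass at least $\frac12$. So $\tilde\Sigma\cap\{x_3\le t\}$ is bounded for every $t$. Apply Lemma \ref{limit}(ii) to a wide cylinder between the heights $\frac12$ and $t>1$. Its boundary can meet $\tilde\Sigma$ only in the top face, so the plane $\{x_3=t\}$ contains two points of $\tilde\Sigma$. Now (iii) gives $t-1\le\frac23t$ for all $t>1$. This is false for $t=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\varepsilon_0=\varepsilon_1/8$. Suppose first that $m(Q,B_r(x))\ge\varepsilon_1$. For $y\in B_{3r/4}(x)$ we have $\Theta(y,r/4)\le4\varepsilon_0<\varepsilon_1$, so $e^*(y)<16r^{-2}$. Lemma \ref{smooth} then gives \eqref{est}. It remains to show that every admissible solution satisfies $m\ge\varepsilon_1$.

Call a point \emph{good} if it has a neighbourhood $G$ with $m(Q,G)>0$. Regular points are good. If all points of an open set $G$ are good, then $m(Q,G')>0$ for each $G'\Subset G$. Indeed, suppose that $s_j^2e^*(y_j)\ge1$, $\Theta(y_j,s_j)\to0$ and $y_j\to y\in\overline{G'}$. Since $y$ is good, the radii $s_j$ stay away from zero. Then $e=0$ near $y$, a contradiction. By Proposition \ref{gap} and exhaustion, $m(Q,G)\ge\varepsilon_1$. In particular, the small energy estimate holds on every ball consisting of good points.

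Let $N$ be the closed set of points that are not good, and suppose that $N\ne\emptyset$. By admissibility, $N$ is the union of the closed sets on which $\Theta(\cdot,s)\ge1/j$ for all $s\le1/j$. Baire's theorem gives $x_0\in N$ and $\gamma>0$ such that $\Theta(z,s)\ge\gamma$ for all $z\in N\cap B_\gamma(x_0)$ and $s\le\gamma$.

Let $\overline B_s(y)\subset B_\gamma(x_0)$ and $s^2e^*(y)\ge1$. If $B_{s/2}(y)$ meets $N$, then $\Theta(y,s)\ge\gamma/2$. If not, the small energy estimate on $B_{s/2}(y)$ bounds $\Theta(y,s)$ below by a positive constant. Hence $x_0$ is good, a contradiction.
\end{proof}

\section{Convergence of solutions}

\begin{proof}[Proof of Theorem \ref{T2}]
Pass to a subsequence such that $Q_L\rightharpoonup Q_*$ in $W^{1,2}$, and such that $e(Q_L)\,dx\rightharpoonup\mu$ and $\sigma(Q_L)\,dx\rightharpoonup\bar\sigma$ as measures. The energy bound gives $Q_*\in S_*$ a.e. Set
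\[
\Sigma=\{x\in\Omega:\mu(B_r(x))\ge\varepsilon_0r\ \text{ whenever }B_r(x)\subset\Omega\}.
\]
This set is relatively closed. By (F2), $\mu\ge\frac{\varepsilon_0}2\cH^1\llcorner\Sigma$, so $\cH^1(\Sigma)<\infty$. Near a point outside $\Sigma$, Theorem \ref{T1} applies for all small $L$. Together with Lemma \ref{smooth}, it shows that $Q_L\to Q_*$ smoothly and $f(Q_L)/L\to0$ uniformly there.

Next we use the analogue of Chen's cross product \cite{Chen}. By \eqref{inv}, every solution of \eqref{LG} satisfies
\begin{equation}\label{noether}
\int_\Omega\<W_{p_k}(Q,\na Q),\p_k[\Xi,Q]\>+\<W_Q(Q,\na Q),[\Xi,Q]\>\,dx=0
\end{equation}
for all skew-symmetric $\Xi\in C_0^\infty(\Omega)$. Hence $Q_*$ satisfies \eqref{noether} when $\Xi$ is supported in $\Omega\setminus\Sigma$. The left side is continuous when $\Xi$ converges in $W^{1,2}$, boundedly and a.e. By (F3), $Q_*$ therefore satisfies \eqref{noether} for all compactly supported $\Xi\in W^{1,2}\cap L^\infty$. If $\varphi$ is tangent to $S_*$ at $Q_*$, then $\varphi=[\Xi,Q_*]$ with $\Xi=s_+^{-2}[\varphi,Q_*]$. This proves \eqref{OF}.

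It remains to describe $\mu\llcorner\Sigma$. Let $A\subset\Omega$ be compact, and suppose that $A_\xi=\{x\cdot\xi:x\in A\}$ is Lebesgue null for some unit vector $\xi$. Choose smooth functions $g_j$ on $\R$ with $0\le g_j'\le1$, such that $g_j\to0$ uniformly and $g_j'\to\mathbf 1_{A_\xi}$ pointwise. Testing $\div\bar\sigma=0$ with $\phi(x)g_j(x\cdot\xi)$, where $\phi\in C_0^\infty(\Omega)$, shows that the measure $\bar\sigma\xi$ vanishes on all Borel subsets of $A$. If this holds for three independent directions, then $\mu(A)\le\tr\bar\sigma(A)=0$.

In particular $\mu\ll\cH^1$, which gives \eqref{defect}. By the Besicovitch-Federer theorem \cite[Theorem 18.1]{Ma}, the purely unrectifiable part of $\Sigma$ has null projection on almost every line. So it is $\mu$-null, and hence $\cH^1$-null.
\end{proof}

\begin{remark}
For arbitrary uniformly bounded solutions, \eqref{noether} passes to strong $W^{1,2}$-limits. So in \cite[Theorem 2]{FH} the vanishing of the bulk energy can be replaced by its boundedness. By Theorem \ref{T4}, strong convergence cannot be omitted there.
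\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $L_4=0$. By scaling, assume that $L=1$ and $B_1\subset\Omega$. We have $\<Df(Q),Q\>\ge\frac c2|Q|^4-C$. Testing \eqref{LG} with $\phi^4Q$, for a cutoff function $\phi$, gives
\[
\int(|\na Q|^2+|Q|^4)\phi^4\,dx\le C\int|Q|^2\phi^2\,dx+C.
\]
By Young's inequality, $Q$ is bounded in $W^{1,2}(B_{3/4})$ by a universal constant. Then $Df(Q)$ is bounded in $L^2(B_{3/4})$. As the principal part has constant coefficients, $Q$ is bounded in $W^{2,2}(B_{1/2})\subset C^0$. This gives $M_0$, and (F1) gives smoothness. Theorem \ref{T2} then applies on an exhaustion of $\Omega$, with the same $\varepsilon_0$ on each subdomain.

Now let $L_2+L_3=0$, and fix $L$ and a solution $Q$. The terms with $L_2$ and $L_3$ add up to a null Lagrangian, so
\[
\p_k(a_{kl}\p_lQ)=W_Q+L^{-1}Df(Q),\qquad(a_{kl})=\Big(L_1-\frac{2s_+L_4}3\Big)I+\frac{3L_4}{s_+}Q^2\ge\alpha I.
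\]
Since $\<W_Q,Q\>\ge0$, we have $\p_k(a_{kl}\p_l|Q|^2)\ge2\alpha|\na Q|^2-C/L$.

We use the Green function of this scalar operator in a ball, as in \cite{HW}. It is at most $C|x-y|^{-1}$, and at least a constant times $|x-y|^{-1}$ on compact subsets \cite{LSW}. As $|Q|^2$ is bounded, the function
\[
D_\rho(x)=\int_{B_\rho(x)}\frac{e(y)}{|x-y|}\,dy
\]
is locally essentially bounded. It is lower semicontinuous, so it is finite at every point. Hence $D_\rho(x)\to0$ as $\rho\to0$, for every $x$.

Suppose that the singular set $S$ is not empty, and let $0<\epsilon<\varepsilon_0/2$. By Baire's theorem, there are $x_0\in S$ and $\rho>0$ such that $D_\rho\le\epsilon$ on $S\cap B_\rho(x_0)$. Let $x\in B_{\rho/4}(x_0)\setminus S$, let $z$ be a nearest point of $S$, and put $d=|x-z|$. Then $\Theta(x,d)\le2D_\rho(z)\le2\epsilon$. Since $Q$ is smooth in $B_d(x)$, Theorem \ref{T1} gives $e\le C\epsilon d^{-2}$ in $B_{d/2}(x)$. Outside this ball, $|y-z|\le3|y-x|$. Therefore $D_{\rho/2}\le C\epsilon$ at every point of $B_{\rho/4}(x_0)$.

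For $r\le\rho/4$, let $h$ solve $\p_k(a_{kl}\p_lh)=0$ in $B_r(x_0)$ with $h=Q$ on the boundary. The bound for the Green function gives $|Q-h|\le C\epsilon+Cr^2/L$. By the De Giorgi-Nash theorem, $h$ is continuous. For small $\epsilon$ and $r$, (F1) shows that $x_0$ is a regular point, a contradiction.
\end{proof}

\section{A counterexample for weak solutions}

Multiplying $Q$ by a constant changes $s_+$ and the coefficient of the quartic term in \eqref{W}, but not the form of the energy. So it suffices to prove Theorem \ref{T4} for
\[
W(Q,\na Q)=\tfrac12\big(\alpha|\na Q|^2+K\p_jQ_{ij}\p_kQ_{ik}+(Q^2)_{kl}\<\p_kQ,\p_lQ\>\big),
\]
with $\alpha,K>0$ and a value of $s_+$ of our choice.

We start from a smooth map with non-zero residual $\cR(Q)$ and repeatedly concentrate the residual on smaller balls. On average, each such step moves the pair $(Q,\cR(Q))$ along a Hamiltonian vector field. We first study these fields.

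Write $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$, and let $A^\circ$ be the traceless part of $A$. The symbol of $-\cL_P$ is
\[
A_P(\eta)R=(\alpha|\eta|^2+|P\eta|^2)R+K(R\eta\odot\eta)^\circ.
\]
A \emph{state} is a pair $(P,R)\in S_0\times(S_0\setminus\{0\})$. A set of states is \emph{conical} if it is invariant under $R\mapsto\lambda R$ for $\lambda>0$. Homogeneity always refers to this scaling. For $\tau\in S^2$ define
\[
H_\tau(P,R)=\frac12\fint_{S^2\cap\tau^\perp}\<A_P(\eta)^{-1}R,R\>\,d\eta,
\]
\[
Y_\tau=(\p_RH_\tau,-\p_PH_\tau)=\fint_{S^2\cap\tau^\perp}\Big(A_P(\eta)^{-1}R,\ |A_P(\eta)^{-1}R|^2(P\eta\odot\eta)^\circ\Big)\,d\eta.
\]
The function $\<P,R\>$ is strictly increasing along each $Y_\tau$.

\begin{lemma}\label{finite}
There are $\alpha,K>0$ and an open conical set $Z$ of states, invariant under conjugation by rotations, on which $P$ is bounded and $\<P,R\>>0$, with the following properties.
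\begin{itemize}
\item[(a)] At each $(P,R)\in Z$, some finite positive combination of the $Y_\tau$ equals $([\Xi,P],R+[\Xi,R])$ for a skew-symmetric $\Xi$.
\item[(b)] There are $(P,R^\pm)\in Z$ such that the forward trajectory of $Y_{e_1}$ from $(P,R^++R^-)$ reaches a state whose first component is $s(e_2\otimes e_2-\frac13I)$, with $s>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $\alpha=0$ until the end of the proof. The field $Y_\tau$ depends smoothly on the state and on $\alpha,K\ge0$ as long as $P\eta\ne0$ on the circle $S^2\cap\tau^\perp$. Put
\[
P_0=\diag(0,1,-1),\qquad U=\diag(-2,1,1),\qquad E_{ij}=2e_i\odot e_j.
\]

\emph{Step 1: the choice of $K$.} By symmetry, the flow of $Y_{e_1}$ preserves diagonal states. For $K=0$ and $P=xU+yP_0$ with $y>|x|$, we have $H_{e_1}=|R|^2/(2(y^2-x^2))$. On the trajectory from $(P_0,U)$ we have $H_{e_1}=3$. After multiplying the field by $y^2-x^2$, the equations become $P'=R$ and $R'=-xU+3yP_0$. Hence
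\[
P(t)=\sin t\;U+\cosh(\sqrt3t)\,P_0.
\]
On $[0,\frac12]$ we have $P_{22}>0>P_{33}$. The difference $P_{33}-P_{11}=3\sin t-\cosh(\sqrt3t)$ is negative at $t=0$. It is positive at $t=\frac12$, because $3\sin\frac12>1.43$ and $\cosh\frac{\sqrt3}2<1.40$. Where it vanishes, $P$ has the form required in (b).

Fix $K>0$ so small that these signs persist for all diagonal initial states near $(P_0,U)$ and all small $\alpha\ge0$.

\emph{Step 2: circles which avoid $e_1$.} Let $D$ be the plane of diagonal matrices in $S_0$. If $P\in D$ has distinct eigenvalues, subtract from $Y_\tau$ the unique vector $([\Xi,P],[\Xi,R])$ which makes the first component diagonal. Call the result $\bar Y_\tau=(d_\tau,r_\tau)\in D\times S_0$. We look for a state at which
\begin{equation}\label{span}
\begin{gathered}
(0,R)\text{ is a strictly positive combination}\\
\text{of finitely many }\bar Y_\tau\text{ which span }D\times S_0.
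\end{gathered}
\end{equation}
This condition is stable under small perturbations of the vectors, and it implies (a).

Consider first the state $(P_0,E_{12})$ and directions with $\tau_1\ne0$. Let $z=|P_0\eta|^2=1-\eta_1^2$. Applying $A_{P_0}(\eta)$ to both sides, one checks that
\[
X:=A_{P_0}(\eta)^{-1}E_{12}=z^{-1}E_{12}-\lambda_1(E_{12}\eta\odot\eta)^\circ+\lambda_2\eta_1\eta_2(\eta\otimes\eta)^\circ,
\]
where $\lambda_1=\frac{2K}{z(2z+K)}$ and $\lambda_2=\frac{K\lambda_1}{3z+2K}<\frac{\lambda_1}2$. Hence
\begin{gather*}
X_{11}-X_{22}=\lambda_2\eta_1\eta_2(\eta_1^2-\eta_2^2),\qquad X_{33}=\eta_1\eta_2\big(\tfrac23\lambda_1+\lambda_2(\eta_3^2-\tfrac13)\big),\\
X_{13}=-\frac{K(3+2K)}{(2z+K)(3z+2K)}\,\eta_2\eta_3.
\end{gather*}
The matrix $d_\tau$ is the diagonal part of $\fint X$. Since $(P_0\eta\odot\eta)_{23}=0$, we also have $(r_\tau)_{23}=-[\Xi,E_{12}]_{23}=\Xi_{13}=-\fint X_{13}$.

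On the circle $\eta_1=\eta_2$ we get $(d_\tau)_{11}=(d_\tau)_{22}$ and $(d_\tau)_{33}>0$. On the circle $\eta_2=2\eta_1$ we get $(d_\tau)_{11}\ne(d_\tau)_{22}$. So the $d_\tau$ span $D$. On circles close to $\eta_2=\eta_3$ we get $(r_\tau)_{23}>0$. Changing the sign of $\tau_1$ reverses $d_\tau$ and preserves $(r_\tau)_{23}$, while changing the sign of $\tau_3$ does the opposite. Thus there is a finite family $\mathcal T$ of directions with $\tau_1\ne0$ for which the vectors $(d_\tau,(r_\tau)_{23})$ span $D\times\R$ and add up to zero.

Moreover $\<r_\tau,P_0\>>0$. Indeed, $\<P,R\>$ is rotation invariant and increases along $Y_\tau$, and $\<d_\tau,E_{12}\>=0$.

Let $F=\operatorname{span}\{U,E_{12},E_{13}\}$. We have shown that, modulo $\{0\}\times F$, the vectors $\bar Y_\tau$, $\tau\in\mathcal T$, span the quotient and add up to a positive multiple of $(0,P_0)$. By continuity, at every state $(P_0,R)$ with $R$ near $E_{12}$ they still span the quotient, and
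\[
\sum_{\tau\in\mathcal T}c_\tau\bar Y_\tau=(0,P_0+N),\qquad c_\tau>0,\quad N\in F,\quad|N|\le C.
\]
Take $R=E_{12}+\gamma U+\epsilon P_0$, where first $\gamma>0$ and then $\epsilon/\gamma>0$ are chosen small. Then
\[
(0,R)=\epsilon\sum_{\tau\in\mathcal T} c_\tau\bar Y_\tau+(0,E_{12}+\gamma U-\epsilon N).
\]
The last matrix lies in $F$ and has a positive $U$-component. For large $t$, it is therefore a strictly positive combination of the four matrices $U\pm tE_{12}$ and $U\pm tE_{13}$, which span $F$.

\emph{Step 3: circles which pass near $e_1$.} Keep this $R$, and let $P=P_0+\rho U$ with $\rho\downarrow0$. Consider the circle $\eta_2=\rho t\eta_1$, for a fixed $t\in\R$. For $\eta$ proportional to $(1,\rho t,\rho u)$, with $u$ fixed,
\begin{gather*}
\rho^{-1}P\eta\to\pm(-2,t,-u),\qquad\rho^2A_P(\eta)^{-1}R\to\frac{\epsilon P_0}{4+t^2+u^2},\\
\rho^{-1}(P\eta\odot\eta)^\circ\to\tfrac23U+\tfrac t2E_{12}-\tfrac u2E_{13}.
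\end{gather*}
Here we used that $\epsilon P_0$ is the orthogonal projection of $R$ onto $\{S\in S_0:Se_1=0\}$. We also have $|A_P(\eta)^{-1}|\le|P\eta|^{-2}$ and $|P\eta|\ge C^{-1}(\rho+\dist(\eta,\{\pm e_1\}))$. So the first component of $Y_\tau$, and hence $\Xi$, is $O(1/\rho)$. By dominated convergence in $u$, $\rho^2\bar Y_\tau$ tends to a positive multiple of $(0,U+\frac34tE_{12})$. In the same way, the circle $\eta_3=\rho t\eta_1$ gives $(0,U-\frac34tE_{13})$.

Together with Step 2, this proves \eqref{span} at $(P,R)$ for small $\rho>0$. Fix such a $\rho$. Then $P$ is invertible, so \eqref{span} persists for a small $\alpha>0$ and for nearby states with diagonal first component. Also $\<P,R\>=2\epsilon+6\rho\gamma>0$.

Let $Z$ be generated from a small neighbourhood of $(P,R)$ by rotations and scaling. Property (a) is invariant under both, so it holds on $Z$. The set $Z$ contains $(P,R^\pm)$ with $R^\pm=\pm E_{12}+\gamma U+\epsilon P_0$. Since $R^++R^-=2\gamma(U+\frac\epsilon\gamma P_0)$, Step 1 gives (b).
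\end{proof}

Fix these constants, and take $s_+$ to be the number $s$ in (b). Let
\[
Z_1=\{(P,R_1+R_2):(P,R_1),(P,R_2)\in Z\}\supset Z.
\]
Let $\Phi_t$ be the flow of $Y_{e_1}/|R|$. It is complete because $\alpha>0$, and it commutes with scaling. For a large fixed $T$, put
\[
\cO=\bigcup_{0\le t\le T}\Phi_t(Z_1).
\]
The set $\cO$ is open and conical. On it, $P$ is bounded and $\<P,R\>>0$. By (b), it contains a state with $P\in S_*$.

Fix $L>0$. A \emph{subsolution} on a ball $B$ is a map $Q\in C^\infty(\overline B;S_0)$ with $(Q,\cR(Q))\in\cO$ on $\overline B$. For a subsolution, set
\[
J(Q,B)=\inf\Big\{\int_B|\cR(Q')|\,dx:\ Q'\in Q+C_0^\infty(B;S_0)\text{ is a subsolution}\Big\}.
\]
Our aim is to show that $J=0$. For $(P,R)\in\cO$ let
\[
V_0(P,R)=|R|\,\sup\ \limsup_{r\to0}\frac{J(Q,B_r(x))}{|B_r|\,|\cR(Q)(x)|}.
\]
The supremum is taken over all subsolutions $Q$ and interior points $x$ at which the state is $(P,\lambda R)$ for some $\lambda>0$; it is zero if there are none. Let $V$ be the upper semicontinuous envelope of $V_0$. It is $1$-homogeneous, and $0\le V\le|R|$. Perturbations in disjoint balls can be made independently, so Vitali's covering theorem gives
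\begin{equation}\label{JV}
J(Q,B)\le\int_BV(Q,\cR(Q))\,dx.
\end{equation}

\begin{lemma}\label{touch}
Let $\Psi$ be smooth and $1$-homogeneous in a conical neighbourhood $\mathcal U\subset\cO$ of a state $\zeta_0$. If $\Psi\ge V$ in $\mathcal U$ and $\Psi(\zeta_0)=V(\zeta_0)$, then $Y_\tau\Psi(\zeta_0)\le0$ for all $\tau$.
\end{lemma}

\begin{proof}
Suppose that $Y_\tau\Psi(\zeta_0)>0$. For a positive definite matrix $S$, let $\rho(y)$ be the multiple of $(1+|Sy|^2)^{-7/4}$ with integral one. Put
\[
H_\rho(P,R)=\frac1{2(2\pi)^3}\int_{\R^3}|\hat\rho(\xi)|^2\<A_P(\xi)^{-1}R,R\>\,d\xi,\qquad Y_\rho=(\p_RH_\rho,-\p_PH_\rho).
\]
In polar coordinates, $H_\rho$ is a constant times the integral of $\<A_P(\eta)^{-1}R,R\>$ over $S^2$ with the weight $|S^{-1}\eta|^{-1}$. For $S^{-2}=\tau\otimes\tau+\delta^2I$, the normalized weights converge as $\delta\to0$ to the uniform measure on $S^2\cap\tau^\perp$. So we can fix $\rho$ and $\beta>0$ such that $Y_\rho\Psi\ge\beta|R|^2$ near $\zeta_0$.

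Let $Q$ be a subsolution whose state $(P,R)$ at the origin lies in a small conical neighbourhood of $\zeta_0$. For all small $r$, we shall find $w\in C_0^\infty(B_r)$ such that the states of $Q+w$ lie in $\mathcal U$ and
\begin{equation}\label{gain}
\int_{B_r}\Psi(Q+w,\cR(Q+w))\,dx\le|B_r|\Psi(P,R)-\beta'|R|r^3,
\end{equation}
with $\beta'>0$ independent of $Q$. Since $J(Q,B_r)=J(Q+w,B_r)$, \eqref{JV} and \eqref{gain} imply $V(\zeta_0)<\Psi(\zeta_0)$. This contradiction will prove the lemma.

A dilation of $x$ changes only $L$ and the size of $R$, so in proving \eqref{gain} we may assume that $|R|=1$. Below, $C$ and $O(\cdot)$ are uniform in $Q$, $L$ and $\epsilon$. The symbol $o(\cdot)$ refers to $r\to0$ with these fixed.

Let $v$ be the decaying solution of $\cL_Pv=\rho R$ in $\R^3$. The fundamental solution is homogeneous of degree $-1$, so $|\na^jv|\le C(1+|y|)^{-1-j}$ for $j\le2$. Plancherel's theorem gives
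\begin{equation}\label{planch}
\int_{\R^3}\rho v\,dy=-\p_RH_\rho,\qquad\int_{\R^3}W_Q(P,\na v)\,dy=-\p_PH_\rho.
\end{equation}
Take $\chi\in C_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and a small $\epsilon>0$. Set
\[
\ell=\epsilon r^3,\qquad w(x)=\epsilon\chi(x/r)v(x/\ell),\qquad\varrho(x)=\epsilon\ell^{-2}\rho(x/\ell),\qquad d=\ell+|x|.
\]
Then $|\na^jw|\le C\epsilon\ell d^{-1-j}$ for $j\le2$, and $\varrho$ is comparable to $\epsilon\ell^{3/2}d^{-7/2}$. Define
\[
h=\cL_Pw-\chi(x/r)\varrho R,\qquad g=\p_kW_{p_k}(P+w,\na w)-W_Q(P+w,\na w)-\cL_Pw.
\]
These satisfy $|h|\le C\epsilon^2$ and $|g|\le C(|\na w|^2+|w||\na^2w|)\le C\epsilon\varrho$.

The error made by freezing $Q$ at the origin is bounded by a constant, depending on $Q$ and $L$, times
\[
r+|w|+|\na w|+|x|(|\na^2w|+|\na w|^2)\le C(r+\ell d^{-2}).
\]
We have $\ell d^{-2}=\ell^{1/7}(\ell^{3/2}d^{-7/2})^{4/7}=o(1)(1+\varrho)$. Also $\varrho=o(1)$ outside $B_{r/2}$. Therefore, uniformly in $B_r$,
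\[
\cR(Q+w)=(1+\varrho)R+h+g+o(1)(1+\varrho).
\]
In particular, the new states lie in $\mathcal U$ when $\epsilon$ and $r$ are small.

Divergences of compactly supported fields have integral zero. Using this and \eqref{planch}, we find, up to errors $o(r^3)$,
\begin{gather*}
\int_{B_r}\varrho=\epsilon^2r^3,\qquad\int_{B_r}h=-\epsilon^2r^3R,\qquad\int_{B_r}|w|=0,\\
\int_{B_r}\varrho w=-\epsilon^3r^3\p_RH_\rho,\qquad\int_{B_r}g=\epsilon^3r^3(\p_PH_\rho+O(\epsilon)).
\end{gather*}
By homogeneity and Taylor's formula at $(P,R)$,
\begin{align*}
\Psi(Q+w,\cR(Q+w))={}&(1+\varrho)\big(\Psi+\<\p_P\Psi,w\>+o(1)\big)+\<\p_R\Psi,h+g\>\\
&+O\Big((1+\varrho)|w|^2+|h|^2+\frac{|g|^2}{1+\varrho}\Big).
\end{align*}
The integral of the last term is at most $C\epsilon^4r^3+o(r^3)$. After integration, the terms $\varrho\Psi$ and $\<\p_R\Psi,h\>$ cancel up to $o(r^3)$, because $\<\p_R\Psi,R\>=\Psi$. So the left side of \eqref{gain} is at most
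\[
|B_r|\Psi(P,R)-\epsilon^3r^3\,Y_\rho\Psi(P,R)+C\epsilon^4r^3+o(r^3).
\]
Choosing $\epsilon<\beta/(2C)$ proves \eqref{gain}.
\end{proof}

\begin{lemma}\label{zero}
We have $V=0$ in $\cO$. Hence $J(Q,B)=0$ for every subsolution.
\end{lemma}

\begin{proof}
By a \emph{cutoff} in a conical open set we mean a smooth $(-1)$-homogeneous function $\phi\ge0$ whose support meets $\{|R|=1\}$ in a compact subset of that set.

\emph{The set $Z$.} If $V\not\equiv0$ in $Z$, choose a rotation invariant cutoff $\phi$ in $Z$ such that $V\phi$ has a positive maximum $k$. At a maximum point, Lemma \ref{touch} applies to $\Psi=k/\phi$. But by Lemma \ref{finite}(a), invariance and homogeneity, a positive combination of the $Y_\tau\Psi$ equals $\Psi>0$ there. This is a contradiction.

\emph{The set $Z_1$.} Let the state of a subsolution $Q$ at the origin be $(P,R)\in Z_1$. Write $R=\frac12(R^++R^-)$ with $(P,R^\pm)\in Z$. The segment from $(P,R^-)$ to $(P,R^+)$ lies in $Z_1$. Given $\delta>0$, take a smooth periodic function $\psi$ with $|\psi''|\le1$, and $|\psi''|=1$ outside a fraction $\delta$ of its period. Take $\chi\in C_0^\infty(B_1;[0,1])$ equal to $1$ outside a fraction $\delta$ of $B_1$. Put
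\[
w=\tfrac12j^{-2}\chi(x/r)\psi(jx_1)A_P(e_1)^{-1}(R^+-R^-).
\]
For small $r$, and then large $j$, the state of $Q+w$ is uniformly close to
\[
\big(P,\ R+\tfrac12\chi(x/r)\psi''(jx_1)(R^+-R^-)\big).
\]
So $Q+w$ is a subsolution, and its state lies in $Z$ outside a fraction $3\delta$ of $B_r$. By \eqref{JV}, $J(Q,B_r)\le C\delta|B_r|$. Thus $V_0=0$ in the open set $Z_1$, and so $V=0$ there.

\emph{The set $\cO$.} Suppose that $V>0$ at a point of $\Phi_{t_0}(Z_1)$, where $t_0\le T$. For a suitable cutoff $\phi$ in $Z_1$, the function
\[
(t,\zeta)\mapsto e^{-t}V(\zeta)\phi(\Phi_{-t}\zeta),\qquad0\le t\le t_0,\quad\zeta\in\cO,
\]
attains a positive maximum $k$ at some $(t,\zeta)$. Here $t>0$, since $V=0$ in $Z_1$. Lemma \ref{touch} applies at $\zeta$ to $\Psi_t=ke^t/(\phi\circ\Phi_{-t})$. It gives
\[
\p_t\Psi_t=\Psi_t-|R|^{-1}Y_{e_1}\Psi_t>0\quad\text{at }\zeta.
\]
Hence $\Psi_{t'}(\zeta)<V(\zeta)$ for $t'$ slightly less than $t$. This contradicts the maximality of $k$.
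\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We first choose $Q_*$. As $\cO$ is open, it contains a state $(P,R)$ with $P=s_+(u\otimes u-\frac13I)$ and with $R$ not orthogonal to $T_PS_*=\{u\odot\xi:\xi\perp u\}$.

The matrices $A_P(\eta)X$, with $\eta\in\R^3$ and $X\in T_PS_*$, span $S_0$. Indeed, let $N\in S_0$ be orthogonal to all of them. Taking $\eta=u$ gives $N\perp T_PS_*$, that is, $Nu=\beta u$ for some $\beta$. Then, for all $\eta$ and all $\xi\perp u$,
\[
0=2N\eta\cdot(u\odot\xi)\eta=(u\cdot\eta)\,(N\xi+\beta\xi)\cdot\eta.
\]
So $N=-\beta I$ on $u^\perp$, and $\tr N=0$ forces $N=0$.

Hence there is a homogeneous quadratic polynomial $q$ with values in $T_PS_*$ such that $\cL_Pq=R$. Let $Q_*$ be the nearest point projection of $P+q$ onto $S_*$. Its state at the origin is $(P,R)$, so it does not solve \eqref{OF}. Since $Df(Q_*)=0$, it is a subsolution on a small ball for every $L$. After a dilation, this ball is $B_1$.

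Let $Q\in Q_*+C_0^\infty(B_1)$ be any subsolution. Then $|Q|\le M$, where $M$ depends only on $\cO$. We have $\<\cR(Q),Q\>>0$, $\<W_Q,Q\>\ge0$ and $|Df(Q)|\le C|Q-Q_*|$. Integrating $\<\cR(Q),Q\>$ by parts gives
\begin{equation}\label{H1}
\int_{B_1}W(Q,\na Q)\,dx\le C+\frac CL\|Q-Q_*\|_{L^2}.
\end{equation}
In particular, for fixed $L$ these subsolutions are bounded in $W^{1,2}$.

Fix $L$ and put $Q_0=Q_*$. Given $Q_j$, choose $\delta_j>0$ with $\delta_0\le L/2$ and $\delta_j\le\delta_{j-1}/2$, so small that
\begin{equation}\label{lsc}
\|Q-Q_j\|_{L^2}\le2\delta_j\quad\Longrightarrow\quad\|\na Q\|_{L^2}\ge\|\na Q_j\|_{L^2}-2^{-j}
\end{equation}
for all $Q\in W^{1,2}(B_1)$. This is possible by lower semicontinuity. Cover $B_1$, up to a set of small measure, by finitely many disjoint balls of radius at most $r$, and apply Lemma \ref{zero} in each of them. We obtain a subsolution $Q_{j+1}\in Q_j+C_0^\infty(B_1)$ with $\|\cR(Q_{j+1})\|_{L^1}\le2^{-j}$. The Poincar\'e inequality on the small balls and \eqref{H1} give $\|Q_{j+1}-Q_j\|_{L^2}\le C(L)r$. This is at most $\delta_j$ if $r$ is small.

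The maps $Q_j$ converge in $L^2$, and weakly in $W^{1,2}$, to a map $Q_L$ with $\|Q_L-Q_j\|_{L^2}\le2\delta_j$. By \eqref{lsc}, the convergence is strong in $W^{1,2}$. Since $|Q_j|\le M$ and $\cR(Q_j)\to0$ in $L^1$, the limit $Q_L$ solves \eqref{LG}. It satisfies $|Q_L|\le M$ and $Q_L=Q_*$ on $\p B_1$.

Finally, $\|Q_L-Q_*\|_{L^2}\le L$. By \eqref{H1}, the elastic energy of $Q_L$ is bounded independently of $L$, and so $Q_L\rightharpoonup Q_*$ in $W^{1,2}$. Also
\[
\frac1L\int_{B_1}f(Q_L)\,dx\le\frac CL\|Q_L-Q_*\|_{L^2}^2\le CL.\qedhere
\]
\end{proof}

\end{document}
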